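\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sK}{\mathsf{K}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\di}{\mathcal{D}_\infty}
\newcommand{\Ereg}{\mathcal{E}^{\mathrm{reg}}}
\newcommand{\Dreg}{\mathcal{D}^{\mathrm{reg}}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\CAP}{\operatorname{Cap}}
\newcommand{\capa}{\operatorname{cap}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ve}{\varepsilon}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
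\newtheorem{prob}[thm]{Problem}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\begin{center}{\bf
Non-collision for stochastic dynamics with determinantal equilibrium states:\\
the optimal local condition, an integral test,\\
and a translation invariant counterexample}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study collisions in the diffusions given by canonical Dirichlet forms with determinantal equilibrium states. Osada proved that no collision occurs if the kernel is locally Lipschitz. We replace this hypothesis by the weakest possible local one: the diagonal has zero capacity for the weight $\rho_2$, the two-point correlation function. This condition excludes collisions for every random point field, determinantal or not.

For a kernel $k(x-y)$ on $\R$ the condition says that $\int_0^1 dt/(k(0)^2-|k(t)|^2)$ diverges. If $k$ is of class $H^1$ outside a bounded set, this test is exact in infinite volume: particles never collide when the integral diverges, and collide immediately when it converges.

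We then show that the test is not exact for all kernels. We construct a real, continuous, translation invariant projection kernel for which the integral converges, the form is closable, and no collision occurs.
\end{abstract}

\section{Introduction}\label{s:1}

In Dyson's model infinitely many Brownian particles on $\R$ repel each other according to the formal equation
\[
dX^i_t=dB^i_t+\sum_{j\ne i}\frac{dt}{X^i_t-X^j_t}.
\]
Its equilibrium state $\mu$ is the determinantal random point field with the sine kernel. Spohn \cite{Sp} and Osada \cite{O96} constructed the unlabeled dynamics $\mathbb X_t=\sum_i\delta_{X^i_t}$ from the form
\begin{equation}\label{e:form}
\cE(\ff)=\frac12\int\sum_i|\nabla_{x_i}\ff|^2\,d\mu .
\end{equation}
This form makes sense for other random point fields as well. The associated particles never collide precisely when the set $\sA$ of configurations with a multiple point has capacity zero.

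Osada \cite[Theorem 2.1]{O04} proved $\CAP(\sA)=0$ for determinantal random point fields with a locally Lipschitz kernel. He also found H\"older continuous kernels with $\CAP(\sA)>0$. These are of trace class, so they describe finitely many particles. Recently Assiotis and Suzuki \cite{AS} removed the determinantal structure on $\R$. They proved non-collision when locally $\rho_2(x,y)=O(|x-y|)$ and $\rho_3$ obeys a power bound. They proved collision when a conditional density is bounded below by $c|x-y|^\beta$ with $\beta<1$, and they deduced the threshold $\beta=1$ for $\mathrm{Sine}_\beta$. For finite systems see Inukai \cite{In}. For Gibbs measures in dimension $d\ge2$ see R\"ockner and Schmuland \cite{RS} and \cite[Section 7]{O04}.

Our first question is the following.

\medskip
{\sf What is the weakest local condition on the kernel that excludes collisions?}
\medskip

Theorem \ref{t:1} answers it. The condition, called (C) below, is that the diagonal has capacity zero for the two-particle form $\int|\nabla u|^2\rho_2$. Its sufficiency has a short proof, and it contains the non-collision criteria of \cite[Theorem 2.1]{O04} and \cite{AS}. The second question is harder, because infinitely many distant particles influence the pair that is about to meet.

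\medskip
{\sf If (C) fails, must particles collide in infinite volume?}
\medskip

For a kernel $k(x-y)$ on $\R$, an affirmative answer would mean
\begin{equation}\label{e:test}
\CAP(\sA)=0\quad\Longleftrightarrow\quad\int_0^1\frac{dt}{k(0)^2-|k(t)|^2}=\infty .
\end{equation}
We prove \eqref{e:test} whenever $k$ is of class $H^1$ outside a bounded set, with no assumption near the origin (Theorem \ref{t:2}). We then prove that \eqref{e:test} is false in general (Theorem \ref{t:3}). In the counterexample the two particles are kept apart by approximate zeros of the density. The positions of these zeros depend on the other particles, and most of their effect is averaged out in $\rho_2$.

Section \ref{s:2} contains the statements and Section \ref{s:3} the tools. Theorems \ref{t:1} and \ref{t:2} are proved in Sections \ref{s:4} and \ref{s:5}. Section \ref{s:6} studies an auxiliary random point field, which is used in Section \ref{s:7} to prove Theorem \ref{t:3}.

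\section{Set up and the main results}\label{s:2}

We use the framework of \cite{O04}. Let $\sE\subset\R^d$ be the closure of a domain with smooth boundary. Let $\Theta$ be the space of locally finite configurations $\theta=\sum_i\delta_{x_i}$ on $\sE$, with the vague topology. A random point field is a probability measure $\mu$ on $\Theta$. We always assume that it has a locally integrable two-point correlation function $\rho_2$. It is \emph{determinantal} with kernel $\sK$ if its correlation functions are $\rho_n=\det(\sK(x_i,x_j))_{i,j\le n}$. In the statements of this section $\sK$ is continuous and Hermitian, and its operator $K$ on $L^2(\sE)$ satisfies $0\le K\le1$. Each such kernel defines a unique random point field \cite[Theorem 3]{So}.

A function $\ff$ on $\Theta$ is \emph{local} if it depends only on the restriction of $\theta$ to a bounded set. A local function is \emph{smooth} if, for each $n$, the function $\ff(\delta_{x_1}+\dots+\delta_{x_n})$ on $\sE^n$ extends smoothly to $\R^{dn}$. Such functions are continuous on $\Theta$. Let $\di$ consist of the local smooth functions with $\cE_1(\ff):=\cE(\ff)+\|\ff\|^2_{L^2(\mu)}<\infty$.

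Let $(\Ereg,\Dreg)$ be the closure of the maximal closable part of $(\cE,\di)$; see \cite{Si}. Equivalently,
\begin{equation}\label{e:reg}
\Ereg(\ff)=\inf\Big\{\liminf_n\cE(\ff_n)\,;\ \ff_n\in\di,\ \ff_n\to\ff\text{ in }L^2(\mu)\Big\},
\end{equation}
and $\Dreg$ is the set where this is finite. It is a Dirichlet form, and it is the closure of $(\cE,\di)$ whenever the latter is closable. For open $O\subset\Theta$ put
\[
\CAP(O)=\inf\{\Ereg_1(\ff)\,;\ \ff\in\Dreg,\ \ff\ge1\ \mu\text{-a.e.\ on }O\},
\]
and extend $\CAP$ to all sets by taking the infimum over open supersets. As in \cite{AS}, we use the closed form here, so $\CAP$ is countably subadditive. For $F\subset\sE$ set
\[
\sA_F=\{\theta\,;\ \theta(\{x\})\ge2\text{ for some }x\in F\},\qquad \sA=\sA_{\sE}.
\]
For determinantal $\mu$ the form $(\Ereg,\Dreg)$ is quasi-regular and has an associated diffusion $(\mathsf P_\theta,\mathbb X_t)$ \cite[Theorem 2.5]{O04}. Let $\sigma_\sA=\inf\{t>0\,;\mathbb X_t\in\sA\}$. Then $\CAP(\sA)=0$ if and only if $\mathsf P_\theta(\sigma_\sA=\infty)=1$ for quasi every (q.e.) $\theta$; see \cite{CF,FOT}.

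For a locally integrable $w\ge0$ on $\sE^2$ and a compact $F\subset\sE$, let $\Delta_F=\{(x,x)\,;x\in F\}$ and
\[
\capa_w(F)=\inf\Big\{\int_{\sE^2}(|\nabla u|^2+u^2)\,w\,dx\,dy\,;\ u\in C_c^\infty(\R^{2d}),\ u=1\text{ near }\Delta_F\Big\}.
\]
Our condition is
\begin{itemize}
\item[(C)] every point of $\sE$ has a compact neighborhood $F$ in $\sE$ with $\capa_{\rho_2}(F)=0$.
\end{itemize}
We call $K$ \emph{localizable} if for each real $\chi\in C_c^\infty(\R^d)$ there is a constant $C$ with $\chi K\chi\le CK$.

\begin{thm}\label{t:1}
{\rm(1)} For every random point field, {\rm(C)} implies $\CAP(\sA)=0$.

{\rm(2)} Let $\mu$ be determinantal and suppose that {\rm(C)} fails at $x_0$. Let $\chi\in C_c^\infty(\R^d)$ satisfy $0\le\chi\le1$ and $\chi=1$ near $x_0$. If the support of $\chi$ is small enough, then $\CAP(\sA)>0$ for the kernel $\chi(x)\sK(x,y)\chi(y)$.

{\rm(3)} If $\mu$ is determinantal and $K$ is localizable, then $\CAP(\sA)=0$ if and only if {\rm(C)} holds.
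\end{thm}

Part (2) says in what sense (C) is optimal. Consider any class of kernels that is stable under smooth cutoffs, as the locally Lipschitz class is. If no member of the class has collisions, then every member satisfies (C).

We use the convention $1/0=\infty$.

\begin{cor}\label{c:1}
Let $\omega\ge0$ be bounded and measurable on $[0,1]$, with
\[
\int_0^\delta\frac{dt}{t^{d-1}\omega(t)}=\infty\qquad\text{for all }0<\delta\le1 .
\]
If $\rho_2(x,y)=O(\omega(|x-y|))$ for $|x-y|\le1$, locally uniformly in $x$, then {\rm(C)} holds and $\CAP(\sA)=0$. This applies to every determinantal random point field with $d\ge2$. For $d=1$ it applies whenever $\sK$ has locally a modulus of continuity $O(\omega)$ with $\int_{0+}dt/\omega(t)=\infty$.
\end{cor}

Now let $\sE=\R$ and $\sK(x,y)=k(x-y)$, where
\begin{equation}\label{e:k}
k(t)=\frac1{2\pi}\int_\R\varphi(\xi)e^{i\xi t}\,d\xi,\qquad0\le\varphi\le1,\quad0<\int\varphi<\infty .
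\end{equation}
We write $\rho_2(t)=k(0)^2-|k(t)|^2$, which is positive for $t\ne0$, and
\[
\cR(k)=\int_0^1\frac{dt}{\rho_2(t)} .
\]

\begin{thm}\label{t:2}
{\rm(1)} Condition {\rm(C)} holds if and only if $\cR(k)=\infty$. In that case $\CAP(\sA)=0$.

{\rm(2)} Suppose that $\cR(k)<\infty$ and that one of the following holds:
\begin{itemize}
\item[\rm(a)] for some $r>0$, $k$ is locally absolutely continuous on $\{|t|\ge r\}$ and $\int_{|t|\ge r}|k'|^2<\infty$;
\item[\rm(b)] for some $C$ and $N$, $\varphi(\xi+\zeta)\le C(1+|\zeta|)^N\varphi(\xi)$ for all $\xi,\zeta$.
\end{itemize}
Then $\CAP(\sA)=1$ and $\mathsf P_\theta(\sigma_\sA=0)=1$ for q.e.\ $\theta$.
\end{thm}

\begin{ex}[convex kernels]
Let $k\ge0$ be continuous, even and convex on $[0,\infty)$, with $0<\int k\le1$. By P\'olya's criterion it has the form \eqref{e:k}. It satisfies (a), since $k'$ is bounded and integrable on $[1,\infty)$. Hence collisions occur if and only if $\int_0^1dt/(k(0)-k(t))<\infty$.

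Take $k(t)=c\,(\omega(1)-\omega(|t|))_+$, where $\omega$ is a concave modulus of continuity and $c>0$ is small. Together with Corollary \ref{c:1}, this shows that $\omega$ guarantees non-collision on $\R$ if and only if $\int_{0+}dt/\omega=\infty$. Thus $t\log(1/t)$ does, and $t\log^{1+\ve}(1/t)$ does not.
\end{ex}

One cannot drop both (a) and (b). For a set $S$ of finite measure let $k_S$ be given by \eqref{e:k} with $\varphi=1_S$. The sine kernel corresponds to an interval.

\begin{thm}\label{t:3}
There is a countable union of intervals $S=-S$ of finite measure such that the determinantal random point field with kernel $k_S(x-y)$ has the following properties: $(\cE,\di)$ is closable, $\cR(k_S)<\infty$, and $\CAP(\sA)=0$.
\end{thm}

\begin{rem}
Let $m\in C_c^\infty(\R)$ be even and positive definite with $m(0)=1$. The kernel $mk_S$ has the form \eqref{e:k} and satisfies (a). Its two-point function exceeds that of $k_S$ by $k_S^2(1-m^2)=O(t^2)$. So its particles collide immediately, while those of $k_S$ never collide. Hence the intensity and the expansion of $\rho_2$ up to an error $O(t^2)$ do not decide the collision problem, even among translation invariant determinantal fields.
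\end{rem}

The proof of Theorem \ref{t:3} uses that the kernel is a real projection. We leave the following open.

\begin{prob}
Does \eqref{e:test} hold for every kernel \eqref{e:k} that is not a projection?
\end{prob}

\section{Preliminaries}\label{s:3}

We first bound the capacity by test functions of a pair and its environment. The proof modifies the pair statistic of \cite{AS}. Summing squares removes the cross terms that require $\rho_3$ there.

\begin{lem}\label{l:test}
Let $u(x,y,\eta)$ be a real function on $\sE^2\times\Theta$. Assume that, for some bounded set $B$, it vanishes unless $x,y\in B$ and depends on $\eta$ only through $\eta|_B$. Assume that $u(x,y,\sum_{l\le n}\delta_{z_l})$ is smooth in $(x,y,z_1,\dots,z_n)$ for each $n$, and let $\nabla u$ be the gradient in all these variables. If $u(x,x,\eta)=1$ for all $x\in F$ and all $\eta$, then
\[
\CAP(\sA_F)\le c\int\sum_{i\ne j}(|\nabla u|^2+u^2)(x_i,x_j,\theta-\delta_{x_i}-\delta_{x_j})\,d\mu
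\]
with an absolute constant $c$.
\end{lem}

\begin{proof}
Let $u_{ij}=u(x_i,x_j,\theta-\delta_{x_i}-\delta_{x_j})$ and $\mathfrak s=\sum_{i\ne j}u_{ij}^2$. This function is local and smooth. By the Cauchy--Schwarz inequality, $|\nabla\mathfrak s|^2\le4\mathfrak s\sum_{i\ne j}|\nabla u_{ij}|^2$. Fix a smooth $g:\R\to[0,1]$ with $g=0$ on $(-\infty,\frac14]$ and $g=1$ on $[\frac12,\infty)$. Then $\ff=g(\mathfrak s)$ equals $1$ on the open set $\{\mathfrak s>\frac12\}\supset\sA_F$. Moreover $\ff^2\le4\mathfrak s$ and $|\nabla\ff|^2\le2\|g'\|_\infty^2\sum_{i\ne j}|\nabla u_{ij}|^2$.
\end{proof}

If $q\ge0$ is measurable and locally bounded on an open interval $J$, then
\begin{equation}\label{e:1d}
\inf\Big\{\int_Jf^2q\,;\ 0\le f\in C_c^\infty(J),\ \int f=1\Big\}=\Big(\int_J\frac1q\Big)^{-1}.
\end{equation}
The lower bound is the Cauchy--Schwarz inequality. For the upper bound take $f$ proportional to $1/(q+\ve)$ on a compact subinterval, and mollify.

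We recall three facts about determinantal random point fields on a locally compact Polish space $X$ with a Radon reference measure. The operators are locally trace class positive contractions. A positive trace class operator $M=\sum_lg_l\otimes\bar g_l$ is given the kernel $M(x,y)=\sum_lg_l(x)\overline{g_l(y)}$.

\medskip\noindent
\emph{Density functions} \cite[p.~934]{So}. Let $N$ be the compression of the operator to a bounded set $B$. The probability that $B$ is empty is $\det(1-N)$. If $\|N\|<1$, the law of the configuration in $B$ has density
\begin{equation}\label{e:jan}
\det(1-N)\,\det\big(L(p_i,p_j)\big)_{i,j\le n},\qquad L=N(1-N)^{-1},
\end{equation}
with respect to $\Lambda=\sum_{n\ge0}\frac1{n!}dp_1\cdots dp_n$.

\medskip\noindent
\emph{Palm measures} \cite[Theorem 1.7]{ST}. The reduced Palm measure at $x$ is determinantal with kernel $\sK(z,z')-\sK(z,x)\sK(x,z')/\sK(x,x)$. Applying this twice gives the measures $\mu^{x,y}$ for which
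\begin{equation}\label{e:palm}
\int\sum_{i\ne j}G(x_i,x_j,\theta-\delta_{x_i}-\delta_{x_j})\,d\mu=\iint\rho_2(x,y)\int G(x,y,\cdot)\,d\mu^{x,y}\,dx\,dy
\end{equation}
for all measurable $G\ge0$.

\medskip\noindent
\emph{Conditional measures.} The next result is due to Bufetov, Qiu and Shamov.

\begin{lem}[\cite{BQS}]\label{l:bqs}
Let $P$ be a locally trace class positive contraction on $L^2(X)$, and let $W\subset X$ be Borel. Given the configuration $\eta$ in $W$, the configuration in $W^c$ is almost surely determinantal with a locally trace class positive contraction $Q=Q(\eta)$ on $L^2(W^c)$. One can choose $Q$ so that $\Ex\,Q=1_{W^c}P1_{W^c}$ in the weak sense.
\end{lem}

The first assertion is \cite[Lemma 1.9]{BQS}. There $Q$ is the almost sure limit of a martingale of positive contractions starting from $1_{W^c}P1_{W^c}$, which gives the second.

\section{Proof of Theorem \ref{t:1}}\label{s:4}

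\begin{proof}[Proof of Theorem \ref{t:1}\,{\rm(1)}]
Lemma \ref{l:test}, with $u$ independent of $\eta$, gives $\CAP(\sA_F)\le c\,\capa_{\rho_2}(F)$. Under (C), countably many sets $F$ with $\capa_{\rho_2}(F)=0$ cover $\sE$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:1}]
Let $F$ be compact and let $\chi\in C_c^\infty(\R^d)$ equal $1$ near $F$. Take $f$ as in \eqref{e:1d} with $J=(0,\delta)$, and put $u(x,y)=\chi(x)\int_{|x-y|}^\infty f$. Then
\[
\capa_{\rho_2}(F)\le C\int_0^\delta f(t)^2t^{d-1}\omega(t)\,dt+C\delta^d ,
\]
with $C$ independent of $f$ and $\delta$. Apply \eqref{e:1d} and let $\delta\to0$. The last two assertions follow from $\rho_2(x,y)=\sK(x,x)\sK(y,y)-|\sK(x,y)|^2$.
\end{proof}

For the lower bounds let $\mu$ be determinantal. Let $I\subset\sE$ be bounded and relatively open, and put $W=\sE\setminus I$ and $\eta=\theta|_W$. We dilate $K$ to a projection, as in \cite{Ly}. Fix a unitary $U:L^2(\sE)\to\ell^2(\N)$ and set
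\[
\mathcal H=L^2(\sE\sqcup\N),\qquad Vf=\big(K^{1/2}f,\ U(1-K)^{1/2}f\big),\qquad P=VV^* .
\]
The map $V:L^2(\sE)\to\mathcal H$ is an isometry. So $P$ is a locally trace class projection whose compression to $L^2(\sE)$ is $K$. Let $Q$ be given by Lemma \ref{l:bqs} for $P$ and $W$, and extend it by zero on $L^2(W)$. The conditional law $\mu^\eta$ of $\theta|_I$ given $\eta$ is then determinantal with the trace class operator $K^\eta=1_IQ1_I$.

Part (3) below is the variance estimate of \cite{BLPS,Ly,BQS}, written for the dilation.

\begin{lem}\label{l:dil}
{\rm(1)} If $\|1_IK1_I\|<1$, then $\det(1-K^\eta)>0$ with positive probability.

{\rm(2)} If $0\le M\le K$ and $M=1_IM1_I$, then $K^\eta\ge M$ almost surely.

{\rm(3)} For $f\in L^2(I)$ we have $\Ex\|(Q-P)f\|^2\le2\|1_WKf\|^2$.
\end{lem}

\begin{proof}
(1) We have $\Ex\det(1-K^\eta)=\mu(\theta(I)=0)=\det(1-1_IK1_I)>0$.

(2) Since $M\le K$, there is a contraction $D$ with $M^{1/2}=K^{1/2}D$. Let $\mathcal G$ be the closure of the range of $VD$. Each $g\in\mathcal G$ vanishes on $W$ and satisfies $Pg=g$, so $\Ex\langle(1-Q)g,g\rangle=0$. By separability, $Q$ is almost surely the identity on $\mathcal G$. Hence $Q$ dominates the projection onto $\mathcal G$, which dominates $(VD)(VD)^*$. The compression of the last operator to $L^2(I)$ is $M$.

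(3) We have $\Ex\,Qf=1_{W^c}Pf$ and $Q^2\le Q$. Therefore
\[
\Ex\|Qf-1_{W^c}Pf\|^2\le\langle Pf,f\rangle-\|1_{W^c}Pf\|^2=\|1_WPf\|^2 .
\]
The remaining part of $(Q-P)f$ is $-1_WPf=-1_WKf$, which is supported in $W$.
\end{proof}

For a positive trace class operator $M$ put
\[
\mathsf d[M](x,y)=M(x,x)M(y,y)-|M(x,y)|^2 .
\]
If $M\le M'$, the corresponding $2\times2$ matrices are ordered for a.e.\ $(x,y)$. Hence $\mathsf d[M]\le\mathsf d[M']$ a.e. Let $w_\eta=\det(1-K^\eta)\,\mathsf d[K^\eta]$ on $I^2$, and $w_\eta=0$ elsewhere. Since $L\ge N$ in \eqref{e:jan}, every measurable $G\ge0$ satisfies
\begin{equation}\label{e:sector}
\int G\,d\mu^\eta\ge\frac12\iint G(\delta_x+\delta_y)\,w_\eta(x,y)\,dx\,dy .
\end{equation}
As in \cite{O04,AS}, we bound the capacity from below by looking at one sector.

\begin{lem}\label{l:fiber}
Let $F$ be compact. If $\CAP(\sA)=0$, then $\capa_{w_\eta}(F)=0$ almost surely.
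\end{lem}

\begin{proof}
Let $\ve>0$. There are an open $O\supset\sA$ and $\ff\in\Dreg$ with $\ff=1$ a.e.\ on $O$ and $\Ereg_1(\ff)<\ve$. By \eqref{e:reg} choose $\ff_n\in\di$ with $\cE_1(\ff_n)<\ve$ and $\sum_n\|\ff_n-\ff\|^2<\infty$. Put
\[
f_n(x,y)=\ff_n(\eta+\delta_x+\delta_y),\qquad O_\eta=\{(x,y)\in\sE^2\,;\ \eta+\delta_x+\delta_y\in O\}.
\]
The set $O_\eta$ is relatively open and contains $\Delta_F$. By \eqref{e:sector}, $\int_{O_\eta}(1-f_n)^2w_\eta\to0$ almost surely.

Fix such an $\eta$. Choose $\zeta\in C_c^\infty(\R^{2d})$ with $0\le\zeta\le1$, $\zeta=1$ near $\Delta_F$ and $\sE^2\cap\operatorname{supp}\zeta\subset O_\eta$. The function $u_n=f_n+\zeta(1-f_n)$ equals $1$ near $\Delta_F$. It can be cut off far from $I^2\cup\Delta_F$ at no cost, and $\nabla u_n=(1-\zeta)\nabla f_n+(1-f_n)\nabla\zeta$. Hence
\[
\capa_{w_\eta}(F)\le\liminf_n\int(|\nabla f_n|^2+f_n^2)\,w_\eta
\le4\liminf_n\Ex\Big[\tfrac12|\nabla\ff_n|^2+\ff_n^2\,\Big|\,\eta\Big].
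\]
By Fatou's lemma the right side has expectation at most $4\ve$. Let $\ve\to0$ along a sequence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:1}\,{\rm(2)} and {\rm(3)}]
Suppose that (C) fails at $x_0$. Take an open ball $B$ around $x_0$ so small that $I=B\cap\sE$ satisfies $\int_I\sK(x,x)\,dx<1$. Let $\chi$ be as in (2), with support in $B$. Let $F$ be a compact neighborhood of $x_0$ in $\sE$ such that $\chi=1$ near $F$.

The operator under consideration is $\chi K\chi$ in (2) and $K$ in (3). In both cases its compression to $I$ has norm less than $1$, and it dominates $M=c\,\chi K\chi$ for some $c>0$. By Lemma \ref{l:dil}\,(1) and (2), with positive probability $w_\eta$ dominates a positive multiple of $w(x,y)=\chi(x)^2\chi(y)^2\rho_2(x,y)$.

If $\CAP(\sA)=0$, Lemma \ref{l:fiber} gives $\capa_w(F)=0$. Multiply the test functions by a fixed cutoff that equals $1$ near $\Delta_F$ and is supported where $\chi(x)\chi(y)=1$. This gives $\capa_{\rho_2}(F)=0$, a contradiction.
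\end{proof}

\section{Proof of Theorem \ref{t:2}}\label{s:5}

\begin{lem}\label{l:line}
Let $w\ge0$ be locally integrable on $\R^2$ and let $F$ be compact. Suppose that for all $x$ in a subset of $F$ of positive measure there is $\delta>0$ with $\int_0^\delta dt/w(x,x+t)<\infty$. Then $\capa_w(F)>0$.
\end{lem}

\begin{proof}
There are $\delta$, $C$ and a set $G\subset F$ of positive measure on which the integral is at most $C$. If $u$ is a test function and $x\in G$, then
\begin{align*}
1&\le\Big(\int_0^\delta(\delta^{-1}|u|+|\partial_yu|)(x,x+t)\,dt\Big)^2\\
&\le C\int_0^\delta\big((\delta^{-1}|u|+|\partial_yu|)^2w\big)(x,x+t)\,dt .
\end{align*}
Integrate over $G$.
\end{proof}

Part (1) of Theorem \ref{t:2} follows from Lemma \ref{l:line} and from Corollary \ref{c:1} with $\omega=\rho_2$. The main step in part (2) is the next lemma. Its proof shows that conditioning on distant particles changes the kernel by a term too regular to affect the singularity on the diagonal.

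\begin{lem}\label{l:H1}
If $\cR(k)<\infty$ and {\rm(a)} holds, then $\CAP(\sA)>0$.
\end{lem}

\begin{proof}
We use the notation of Section \ref{s:4} with $I=(-r-1,r+2)$, and we put $J=(0,1)$. The compact operator $1_IK1_I$ has norm less than $1$. Otherwise some $f\ne0$ supported in $I$ would satisfy $\langle Kf,f\rangle=\|f\|^2$. Its Fourier transform is entire and would vanish a.e.\ on $\{\varphi<1\}$, a set of positive measure.

Let $\Phi(x)\in\mathcal H$ be the image under $V$ of the $L^2$ function with Fourier transform $\sqrt{\varphi(\xi)}e^{-i\xi x}$. Then $Pf=\int f(x)\Phi(x)\,dx$ for $f\in L^2(J)$, and
\[
\tau(t)^2:=\|\Phi(x+t)-\Phi(x)\|^2=\frac1\pi\int(1-\cos t\xi)\varphi(\xi)\,d\xi\ge\frac{\rho_2(t)}{k(0)} .
\]
Thus $\int_0^1\tau^{-2}<\infty$. This forces $\int\xi^2\varphi=\infty$, and so $\tau(t)/|t|\to\infty$ as $t\to0$ by Fatou's lemma. The unit vectors
\[
v_t=\big(\Phi(x+t)-\Phi(x)\big)/\tau(t)
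\]
tend weakly to $0$. Indeed, they lie in the range of $V$, and $\langle v_t,Vf\rangle=O(|t|/\tau(t))$ when $\hat f$ has compact support.

Let $\psi_0=1$ and $\psi_m(x)=\sqrt2\cos\pi mx$ be the cosine basis of $L^2(J)$. For a scalar or Hilbert space valued function $g$ on $J$,
\[
\|g\|^2_{H^1(J)}=\sum_m(1+\pi^2m^2)\Big\|\int_Jg\psi_m\Big\|^2,
\]
where each side is finite if the other is. By Lemma \ref{l:dil}\,(3), (a), and $k\in L^2(\R)$,
\[
\Ex\sum_m(1+\pi^2m^2)\|(Q-P)\psi_m\|^2\le2\int_W\|k(z-\cdot)\|_{H^1(J)}^2\,dz<\infty .
\]
So almost surely there is $\Gamma\in H^1(J;\mathcal H)$ such that
\[
Qf=\int_Jf(x)\Psi(x)\,dx\quad(f\in L^2(J)),\qquad\Psi=\Phi+\Gamma .
\]
We take the continuous version of $\Gamma$, which is differentiable a.e. The operator $M=1_JQ^21_J$ has kernel $\langle\Psi(y),\Psi(x)\rangle$, and $M\le1_JK^\eta1_J$.

At a point $x$ where $\Gamma$ is differentiable,
\[
h_t:=\Psi(x+t)-\Psi(x)=\tau(t)\big(v_t+o(1)\big)\qquad(t\to0).
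\]
In particular such a point, if it is a zero of $\Psi$, is an isolated zero. Hence $\Psi\ne0$ a.e. Since $v_t\to0$ weakly, for a.e.\ $x\in J$ we have
\[
\mathsf d[M](x,x+t)=\|\Psi(x)\|^2\|h_t\|^2-|\langle\Psi(x),h_t\rangle|^2\sim\|\Psi(x)\|^2\tau(t)^2 .
\]
Lemma \ref{l:line} gives $\capa_{\mathsf d[M]}([0,1])>0$ almost surely. By Lemma \ref{l:dil}\,(1), $\capa_{w_\eta}([0,1])>0$ with positive probability. Now apply Lemma \ref{l:fiber}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:2}\,{\rm(2)}]
Under (b) we have
\[
\sqrt\varphi\,|\hat\chi*\hat f|\le\sqrt C\,\big((1+|\cdot|)^{N/2}|\hat\chi|\big)*\big(\sqrt\varphi\,|\hat f|\big).
\]
By Young's inequality $K$ is localizable. So $\CAP(\sA)>0$ in both cases, by Theorem \ref{t:1}\,(3) or Lemma \ref{l:H1}.

Let $e_\sA$ be the equilibrium potential of $\sA$. It is the unique minimizer of $\Ereg_1$ among functions whose quasi-continuous version is at least $1$ q.e.\ on $\sA$. The minimum is $\CAP(\sA)$, and $\theta\mapsto\int e^{-\sigma_\sA}d\mathsf P_\theta$ is a quasi-continuous version of $e_\sA$ which equals $1$ q.e.\ on $\sA$. See \cite[Theorems 2.1.5 and 4.2.5]{FOT}, and \cite{CF} for the transfer to quasi-regular forms.

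Translations preserve $\mu$, the form and $\sA$, so they preserve $e_\sA$. Since $\mu$ is ergodic under translations \cite[Theorem 7]{So}, $e_\sA$ is constant a.e. Its quasi-continuous version is then constant q.e. The constant is $1$ because $\CAP(\sA)>0$. Both assertions follow.
\end{proof}

\section{A random point field with two phases}\label{s:6}

The set $S$ of Theorem \ref{t:3} is built by repeatedly adding short intervals around frequencies $\pm a$ and $\pm b$, where $1\ll a\ll b$. A particle at $z$ then carries the two phases $az$ and $bz$. In this section we study the limit in which the phases are free variables.

Let $\T=\R/2\pi\Z$ carry its Haar probability measure, and let $X=\R\times\T^2$. Fix $\ell>0$ and a symmetric finite union $S_*$ of bounded intervals. Put
\[
h(z)=\frac{\sin(\ell z/2)}{\pi z},\qquad\kappa(z,u,v)=k_{S_*}(z)+2h(z)(\cos u+\cos v),
\]
and $\kappa_0=\kappa(0,0,0)$. The Fourier transform of $\kappa$ is an indicator function. So convolution with $\kappa$ is an orthogonal projection $\Pi$ on $L^2(X)$. Its range contains the real orthonormal functions
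\[
e_0=\frac{\kappa}{\sqrt{\kappa_0}},\qquad e_1=\sqrt{\frac2{h(0)}}\,h(z)\sin u,\qquad e_2=\sqrt{\frac2{h(0)}}\,h(z)\sin v .
\]
For $s\in\R$ put $e^s=(e_1+se_2)/\sqrt{1+s^2}$, and define the projections
\[
\Pi_1=\Pi-e_0\otimes e_0,\qquad N_s=\Pi_1-e^s\otimes e^s,\qquad\Pi_3=\Pi_1-e_1\otimes e_1-e_2\otimes e_2 .
\]
Let $\nu_s$ be the determinantal random point field on $X$ with kernel $N_s$.

A \emph{cylinder function} has the form $g(\langle\eta,\phi_1\rangle,\dots,\langle\eta,\phi_m\rangle)$ with $g\in C_b^\infty(\R^m)$ and $\phi_i\in C_c^\infty(X)$. A \emph{profile} is a finite sum
\[
\pp(s,\eta)=\sum_iG_i(\eta)\int_s^\infty f_i ,
\]
where the $G_i$ are cylinder functions with $\sum_iG_i=1$, and $f_i\in C_c^\infty(\R)$ with $\int f_i=1$. A profile is bounded. There is $s_0$ such that $\pp=1$ for $s\le-s_0$ and $\pp=0$ for $s\ge s_0$.

\begin{prop}\label{p:profile}
For every $\gamma>0$ there is a profile with
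\begin{equation}\label{e:profile}
\int_\R(1+s^2)\int(\partial_s\pp)^2\,d\nu_s\,ds<\gamma .
\end{equation}
\end{prop}

By the Cauchy--Schwarz inequality, a profile that does not depend on $\eta$ gives at least $1/\pi$ in \eqref{e:profile}. This gap is the source of the counterexample.

Let $B_R=(-R,R)\times\T^2$. Functions in the range of $\Pi$ are analytic in $z$, so no nonzero one is supported in $B_R$. The compressions of our projections to $B_R$ are compact, and therefore have norm less than $1$. Let $\sigma_1$, $\sigma_3$ and $\sigma^s$ be the densities \eqref{e:jan} on $B_R$ for $\Pi_1$, $\Pi_3$ and $N_s$.

\begin{lem}\label{l:quad}
For every finite configuration $\eta$ in $B_R$,
\[
q_\eta(s):=(1+s^2)\,\sigma^s(\eta)=\alpha_{11}+2\alpha_{12}s+\alpha_{22}s^2 ,
\]
where the coefficients depend on $\eta$ and satisfy $\alpha_{11}\alpha_{22}-\alpha_{12}^2=\sigma_1(\eta)\sigma_3(\eta)$.
\end{lem}

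\begin{proof}
All operators in this proof are compressed to $L^2(B_R)$. Put $T=(1-\Pi_1)^{-1}$, $L=T-1$ and $D=\det(1-\Pi_1)$. Let $N=\Pi_1-\sum_ig_i\otimes g_i$, where $(g_i)$ is $(e^s)$ or $(e_1,e_2)$. Let $G$ be the matrix $(\delta_{ij}+\langle g_i,Tg_j\rangle)$. The formulas for finite rank perturbations give
\[
\det(1-N)=D\det G,\qquad N(1-N)^{-1}=L-\sum_{i,j}(G^{-1})_{ij}\,Tg_i\otimes Tg_j .
\]
By the Schur complement formula, the density \eqref{e:jan} for $N$ at $\eta=\sum_{l\le n}\delta_{p_l}$ is
\[
D\det\begin{pmatrix}L(p_l,p_m)&Tg_j(p_l)\\ Tg_i(p_m)&G_{ij}\end{pmatrix}.
\]

Let $\mathbf M$ be this matrix for $(g_1,g_2)=(e_1,e_2)$. Let $\alpha_{ij}$ be $D$ times its minor with rows $1,\dots,n,n+i$ and columns $1,\dots,n,n+j$. The matrix $\mathbf M$ is real and symmetric, so $\alpha_{12}=\alpha_{21}$. In the matrix for $e^s$, multiply the last row and the last column by $\sqrt{1+s^2}$. Expanding by multilinearity gives the formula for $q_\eta$. Finally, the Desnanot--Jacobi identity gives
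\[
\alpha_{11}\alpha_{22}-\alpha_{12}\alpha_{21}=D\det\big(L(p_l,p_m)\big)\cdot D\det\mathbf M=\sigma_1\sigma_3 .\qedhere
\]
\end{proof}

The next lemma is the number rigidity argument of Ghosh and Peres \cite{GP}, in the form used by Ghosh \cite{Gh} for the sine kernel.

\begin{lem}\label{l:rigid}
$\displaystyle\inf_R\int\sqrt{\sigma_1\sigma_3}\,d\Lambda=0$.
\end{lem}

\begin{proof}
Consider the Hilbert seminorm given by $[f]^2=\iint|f(z)-f(z')|^2|z-z'|^{-2}dz\,dz'$. It is invariant under dilations. For $f\in C_c^\infty(\R)$, the Fourier transform shows that $f(\cdot/n)\to0$ weakly for this seminorm. Taking convex combinations of dilates of a cutoff function, we get $f_n\in C_c^\infty(\R)$ with $0\le f_n\le1$, $f_n\to1$ pointwise, and $[f_n]\to0$. We regard $f_n$ as a function on $X$.

For $i=1,3$ let $\mu_i$ be the determinantal field of $\Pi_i$. Since $\Pi_i$ is a projection, the variance of $\langle\eta,f_n\rangle$ under $\mu_i$ is $\frac12\|f_n\Pi_i-\Pi_if_n\|^2_{\mathrm{HS}}$. The bound $|\kappa(z,u,v)|\le C/|z|$ gives $\|f_n\Pi-\Pi f_n\|_{\mathrm{HS}}\le C[f_n]$. The commutator of $f_n$ with $e_j\otimes e_j$ has Hilbert--Schmidt norm at most $2\|(1-f_n)e_j\|$. So both variances tend to $0$.

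The two means differ by $\int f_n(e_1^2+e_2^2)$, which tends to $2$. By Chebyshev's inequality there are events $\Omega_n$, determined by $\langle\eta,f_n\rangle$, with $\mu_1(\Omega_n)\to1$ and $\mu_3(\Omega_n)\to0$. If $\operatorname{supp}f_n\subset(-R,R)$, the Cauchy--Schwarz inequality gives
\[
\int\sqrt{\sigma_1\sigma_3}\,d\Lambda\le\mu_3(\Omega_n)^{1/2}+\mu_1(\Omega_n^c)^{1/2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:profile}]
Choose $R$ with $\int\sqrt{\sigma_1\sigma_3}\,d\Lambda<\gamma$. Let $f_1,f_2,\dots$ be a dense sequence in $\{f\in C_c^\infty(\R)\,;f\ge0,\int f=1\}$ for the norm of $L^2((1+s^2)ds)$. The polynomial $q_\eta$ is nonnegative. By \eqref{e:1d} and Lemma \ref{l:quad},
\[
\inf_i\int f_i^2q_\eta\,ds=\Big(\int_\R\frac{ds}{q_\eta(s)}\Big)^{-1}=\frac1\pi\sqrt{\sigma_1(\eta)\sigma_3(\eta)} .
\]
This includes the case of zero discriminant, in which $\int ds/q_\eta=\infty$.

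Since $\int q_\eta(s)\,d\Lambda=1+s^2$, dominated convergence gives an $m$ with
\[
\int\min_{i\le m}\Big(\int f_i^2q_\eta\,ds\Big)d\Lambda<\gamma .
\]
Let $G_i$ be the indicator that $i$ is the least minimizing index. Then $\sum_iG_i=1$ and
\[
\iint\Big(\sum_{i\le m}G_i(\eta)f_i(s)\Big)^2q_\eta(s)\,ds\,d\Lambda<\gamma .
\]

We have $q_\eta(s)\le(1+s^2)(\alpha_{11}+\alpha_{22})$, and $(\alpha_{11}+\alpha_{22})\Lambda$ is a finite measure. Cylinder functions with all $\phi_i$ supported in $B_R$ are dense in its $L^2$ space. Approximate $G_2,\dots,G_m$ by such functions and redefine $G_1=1-\sum_{i\ge2}G_i$. A close enough approximation preserves the strict inequality, which is then \eqref{e:profile}.
\end{proof}

\section{Proof of Theorem \ref{t:3}}\label{s:7}

Keep $S_*$ and $\ell$ as in Section \ref{s:6}. Let $S_{a,b}$ be the union of $S_*$ and the four intervals of length $\ell$ centered at $\pm a$ and $\pm b$. When these five sets are disjoint,
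\[
k_{S_{a,b}}(z)=\kappa(\iota z),\qquad\text{where }\iota z=(z,az,bz)\in X .
\]
We first show that this enlargement makes the capacity small, and that it stays small under later enlargements.

\begin{prop}\label{p:step}
For all $\beta,\delta>0$ there is $a_0$ with the following property. Let $a\ge a_0$ and $b\ge e^{\beta a}$. Let $S\supset S_{a,b}$ be symmetric with $|S\setminus S_{a,b}|\le8e^{-\beta a}$. Then $\CAP(\sA_{[0,1]})\le\delta$ for the kernel $k=k_S$.
\end{prop}

\begin{proof}
Fix $\gamma>0$ and a profile $\pp$ satisfying \eqref{e:profile}, together with its constant $s_0$. Fix $R$ such that $\pp$ depends only on the configuration in $B_R$. Put
\[
c_n=\frac{2\pi na}b,\qquad\mathcal N=\{n\in\N\,;\ e^{-\beta a/3}\le c_n\le e^{-\beta a/6}\},\qquad t_n(s)=\frac{2\pi n+sc_n}b .
\]
All asymptotics below are for $a\to\infty$. They are uniform in $b$, $S$, $n\in\mathcal N$ and $|s|\le s_0$. Since $\min\mathcal N\to\infty$,
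\begin{equation}\label{e:Z}
Z:=\sum_{n\in\mathcal N}\frac1n=\frac{\beta a}6+o(1).
\end{equation}

\emph{Step 1: the Palm kernel at $t=t_n(s)$.} We have
\[
t=o(c_n),\qquad at=c_n(1+o(1)),\qquad bt\equiv sc_n\pmod{2\pi}.
\]
Also $|k-\kappa\circ\iota|\le2e^{-\beta a}\le2c_n^3$, and the derivatives of $\kappa$ are bounded. Taylor's formula therefore gives, uniformly in $z\in\R$,
\begin{align*}
k(0)-k(t)&=h(0)\,c_n^2\,(1+s^2+o(1)),\\
k(z-t)-k(z)&=c_n\big(2h(z)(\sin az+s\sin bz)+o(1)\big).
\end{align*}
In particular
\begin{equation}\label{e:rho}
\rho_2(t)=2\kappa_0h(0)\,c_n^2\,(1+s^2+o(1)).
\end{equation}
Put $g(z)=k(z-t)-k(z)k(t)/k(0)$, so that $g(t)=\rho_2(t)/k(0)$. The expansions above give $g(z)/\sqrt{g(t)}=e^s(\iota z)+o(1)$. Hence the kernel of $\mu^{0,t}$ is
\begin{equation}\label{e:pk}
k(z-z')-\frac{k(z)k(z')}{k(0)}-\frac{g(z)g(z')}{g(t)}=N_s(\iota z,\iota z')+o(1),
\end{equation}
uniformly in $z$ and $z'$.

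\emph{Step 2: convergence of the Palm measures.} Write $\iota\eta$ for the image of a configuration $\eta$ under $\iota$. We claim that every cylinder function $G$ satisfies
\begin{equation}\label{e:weak}
\int G(\iota\eta)\,\mu^{0,t_n(s)}(d\eta)=\int G\,d\nu_s+o(1).
\end{equation}
By compactness it suffices to consider a sequence of parameters along which $s\to s'$. For $(j,j')\in\Z^2\setminus\{0\}$ we have $|ja+j'b|\to\infty$. The Riemann--Lebesgue lemma and uniform approximation then give
\[
\int_{\R^m}f(\iota z_1,\dots,\iota z_m)\,dz\longrightarrow\int_{X^m}f\qquad(f\in C_c(X^m)).
\]
By \eqref{e:pk}, all correlation measures of $\iota\eta$ converge vaguely to those of $\nu_{s'}$. The same is true for those of $\nu_s$. So the joint moments of linear statistics converge. The correlation functions of $\nu_{s'}$ are bounded by $\kappa_0^m$, so its linear statistics have exponential moments. The method of moments shows that both integrals in \eqref{e:weak} tend to $\int G\,d\nu_{s'}$, which proves the claim.

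Apply \eqref{e:weak} to the finitely many products $G_iG_j$ that occur in $(\partial_s\pp)^2$. This gives
\begin{equation}\label{e:small}
\int_{-s_0}^{s_0}(1+s^2)\int\big(\partial_s\pp(s,\iota\eta)\big)^2\,\mu^{0,t_n(s)}(d\eta)\,ds\le\gamma+o(1).
\end{equation}

\emph{Step 3: the test function.} For $t\ge0$ and $\eta=\sum_l\delta_{z_l}$ set
\[
U(t,\eta)=\sum_{n\in\mathcal N}\frac1{nZ}\,\pp\Big(\frac{bt-2\pi n}{c_n},\ \iota\eta\Big).
\]
For $t<0$ set $U(t,\eta)=U(-t,\sum_l\delta_{-z_l})$. For large $a$ we have $U=1$ near $t=0$, so $U$ is smooth. Also $|U|\le\|\pp\|_\infty$, and $U=0$ for $|t|\ge1/a$. Fix $\chi\in C_c^\infty((-2,3))$ with $\chi=1$ on $[0,1]$ and $|\chi|,|\chi'|\le1$, and put
\[
u(x,y,\eta)=\chi(x)\,U\Big(y-x,\ \sum_l\delta_{z_l-x}\Big).
\]
The measure $\mu$ is invariant under translations and under reflection. Lemma \ref{l:test} and \eqref{e:palm} therefore give
\begin{equation}\label{e:cap}
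\CAP(\sA_{[0,1]})\le c'\int_0^\infty\rho_2(t)\int\Big\{U^2+|\partial_tU|^2+\Big(\sum_l|\partial_{z_l}U|\Big)^2\Big\}d\mu^{0,t}\,dt ,
\end{equation}
with an absolute constant $c'$.

The term $U^2$ contributes $O(1/a)$. The intervals $t_n([-s_0,s_0])$ are disjoint for large $a$, and for $t\ge0$ outside them all derivatives of $U$ vanish. At $t=t_n(s)$ only the $n$th summand varies, and
\[
|\partial_tU|=\frac b{nZc_n}\,|\partial_s\pp(s,\iota\eta)|,\qquad
\sum_l|\partial_{z_l}U|\le\frac b{nZc_n}\cdot C_\pp\,c_n\,\eta((-R,R)),
\]
where $C_\pp$ depends only on $\pp$. The second moment of $\eta((-R,R))$ under $\mu^{0,t}$ stays bounded, by \eqref{e:pk}. Since $c_n\to0$, the last term in \eqref{e:cap} is absorbed in the $o(1)$ below.

Now use $dt=c_n\,ds/b$, \eqref{e:rho} and \eqref{e:small}. The derivative terms on the $n$th interval contribute to the integral in \eqref{e:cap} at most
\[
\Big(\frac b{nZc_n}\Big)^2\cdot2\kappa_0h(0)c_n^2\cdot\frac{c_n}b\,(\gamma+o(1))=\frac{4\pi\kappa_0h(0)\,a}{nZ^2}\,(\gamma+o(1)).
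\]
Summing over $n\in\mathcal N$ and using \eqref{e:Z}, we obtain
\[
\CAP(\sA_{[0,1]})\le\frac{24\pi c'\kappa_0h(0)}\beta\,\gamma+o(1).
\]
The coefficient of $\gamma$ does not depend on $\pp$. Choose $\gamma$ small and then $a_0$ large.
\end{proof}

Next we show that the same enlargement adds little to the integral $\cR$ if $\beta$ is small. For $y>0$ put
\[
H(y,\ell)=\int_{\T^2}\frac{du\,dv}{y+\ell(2-\cos u-\cos v)} .
\]
For a continuous $g$ on $[0,1]$ with $g(t)\ge t^2$ put $\mathcal J(g,\ell)=\int_0^1H(g(t),\ell)\,dt$. The constant $c_*=\int_{\T^2}(2-\cos u-\cos v)^{-1/2}du\,dv$ is finite. Integrating first in $t$, we get
\begin{equation}\label{e:dom}
\mathcal J(g,\ell)\le\int_0^1H(t^2,\ell)\,dt\le\frac{\pi c_*}{2\sqrt\ell}<\infty .
\end{equation}

\begin{lem}\label{l:int}
Let $g_{a,b}(t)=g(t)+\ell(2-\cos at-\cos bt)$. For every $\beta>0$,
\[
\limsup_{a\to\infty}\ \lim_{b\to\infty}\ \mathcal J(g_{a,b},e^{-\beta a})\le\mathcal J(g,\ell)+\beta/\ell .
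\]
\end{lem}

\begin{proof}
Write $\ve=e^{-\beta a}$ and $g_a(t)=g(t)+\ell(1-\cos at)$. Away from $t=0$ we average over the phase $bt$. Near $t=0$ we use the integrable majorant $H(t^2,\ve)$. This shows that the inner limit is $\int_0^1Y$, where
\[
Y(t)=\int_\T H\big(g_a(t)+\ell(1-\cos v),\ve\big)\,dv\le Y_0(t):=\int_\T\frac{dv}{g_a(t)+\ell(1-\cos v)} .
\]
We have $\int_\T(y+\ell(1-\cos v))^{-1}dv=(y(y+2\ell))^{-1/2}\le(2\ell y)^{-1/2}$. It follows that
\[
Y\le c_*(2\ell\ve)^{-1/2}\qquad\text{and}\qquad Y\le(2\ell g_a)^{-1/2}.
\]

On $[0,\pi/a]$ we have $g_a(t)\ge2\ell(at/\pi)^2$. Use the first bound for $t\le\sqrt\ve/a$ and the second for larger $t$. Then
\[
\int_0^{\pi/a}Y\le\frac{c_*}{a\sqrt{2\ell}}+\frac\pi{2\ell a}\log\frac\pi{\sqrt\ve}\longrightarrow\frac{\pi\beta}{4\ell}\le\frac\beta\ell\qquad(a\to\infty).
\]

Fix $\delta\in(0,1)$. Cover $[\pi/a,\delta]$ by the half periods $[n\pi/a,(n+1)\pi/a]$ with $1\le n\le a\delta/\pi$. On the $n$th one $g\ge(n\pi/a)^2$, so it contributes at most $(\pi/a)H((n\pi/a)^2,\ell)$ to the integral of $Y_0$. Since $H$ decreases in its first variable,
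\[
\int_{\pi/a}^\delta Y_0\le\int_0^\delta H(t^2,\ell)\,dt .
\]
Finally, averaging over the phase $at$ gives $\int_\delta^1Y_0\to\int_\delta^1H(g(t),\ell)\,dt$. Let $\delta\to0$ and use \eqref{e:dom}.
\end{proof}

\begin{lem}\label{l:clos}
Let $S$ be a disjoint union of intervals with centers $\lambda_j$ and lengths $l_j$, where $\sum_j\sqrt{l_j}<\infty$. Then $(\cE,\di)$ is closable for the kernel $k_S$.
\end{lem}

\begin{proof}
Fix a bounded open interval $I$, and let $K^\eta$ and $\mu^\eta$ be as in Section \ref{s:4}. Let $\mathcal B$ be the Hilbert space of functions $f=\sum_je^{i\lambda_jx}f_j$ on $I$ with finite quotient norm
\[
\|f\|_{\mathcal B}^2=\inf\sum_jl_j^{-1/2}\|f_j\|^2_{H^1(I)} ,
\]
the infimum being over all such representations. By the Cauchy--Schwarz inequality $\mathcal B$ embeds continuously in $C(\bar I)$. It is dense in $L^2(I)$. So $\|\cdot\|_{\mathcal B}^2$ is the closed form of a self-adjoint operator $\mathcal A\ge0$ on $L^2(I)$.

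For $\xi$ in the $j$th interval we have $\|e^{i\xi\cdot}\|_{\mathcal B}^2\le Cl_j^{-1/2}$. Since $\Ex K^\eta=1_IK1_I$, for every $n$
\[
\Ex\Tr\big((\mathcal A\wedge n)K^\eta\big)=\Tr\big((\mathcal A\wedge n)1_IK1_I\big)\le\frac1{2\pi}\int_S\|e^{i\xi\cdot}\|_{\mathcal B}^2\,d\xi\le C\sum_j\sqrt{l_j}.
\]
By monotone convergence, the spectral expansion $K^\eta=\sum_mg_m\otimes\bar g_m$ almost surely satisfies $\sum_m\|g_m\|_{\mathcal B}^2<\infty$. Thus $K^\eta$ has a continuous kernel on $\bar I^2$. The density functions of $\mu^\eta$ are then continuous \cite[Lemma 6.1]{O04}.

For a continuous density $\sigma$ on $I^n$, convergence in $L^2(\sigma\,dx)$ implies local $L^2$ convergence on the open set $\{\sigma>0\}$. So $\int|\nabla f|^2\sigma$ is lower semicontinuous on smooth functions for this convergence. Now let $\ff_m\to\ff$ in $L^2(\mu)$, with $\ff_m,\ff\in\di$. Pass to a subsequence that realizes $\liminf\cE(\ff_m)$ and converges in $L^2(\mu^\eta)$ for a.e.\ $\eta$. Fatou's lemma gives
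\[
\frac12\int\sum_{x_i\in I}|\partial_{x_i}\ff|^2\,d\mu\le\liminf_m\cE(\ff_m).
\]
Letting $I\uparrow\R$, we see that $\cE$ is lower semicontinuous on $\di$. This is equivalent to closability.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:3}]
Start from $S_0=[-1,1]$, $g_0(t)=t^2$ and $\ell_1=1$. Suppose that $S_{j-1}$, $g_{j-1}$ and $\ell_j$ are defined. Apply Proposition \ref{p:step} and Lemma \ref{l:int} with
\[
S_*=S_{j-1},\quad g=g_{j-1},\quad\ell=\ell_j,\quad\beta=2^{-j-1}\ell_j,\quad\delta=2^{-j}.
\]
Choose $a\ge a_0$ large and then $b\ge e^{\beta a}$ large, and put $S_j=S_{a,b}$, $g_j=g_{a,b}$ and $\ell_{j+1}=e^{-\beta a}$. We can do this so that the four new intervals are disjoint from each other and from $S_{j-1}$, and so that
\begin{equation}\label{e:ind}
\ell_{j+1}\le\ell_j/2,\qquad\mathcal J(g_j,\ell_{j+1})\le\mathcal J(g_{j-1},\ell_j)+2^{-j}.
\end{equation}
Let $S=\bigcup_jS_j$ and $k=k_S$. The form is closable by Lemma \ref{l:clos}.

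For each $j$ we have $|S\setminus S_j|=4\sum_{i>j}\ell_i\le8\ell_{j+1}$. So Proposition \ref{p:step} gives $\CAP(\sA_{[0,1]})\le2^{-j}$ for all $j$. By translation invariance and countable subadditivity, $\CAP(\sA)=0$.

Let $g_\infty=\lim_jg_j$. Since $H(g_j,\ell_{j+1})\ge1/(g_j+4\ell_{j+1})$, Fatou's lemma, \eqref{e:dom} and \eqref{e:ind} give $\int_0^1dt/g_\infty<\infty$. It remains to compare $\rho_2$ with $g_\infty$ on $[0,1]$. The set $S_0$ contributes at least $ct^2$ to $k(0)-k(t)$. Two intervals of length $\ell\le1$ centered at $\pm a$ contribute
\[
2\big(h(0)-h(t)\cos at\big)\ge2h(t)(1-\cos at)\ge c\,\ell\,(1-\cos at).
\]
Here $c>0$ is an absolute constant. Hence $k(0)-k(t)\ge c\,g_\infty(t)$. The function $k(0)+k(t)$ is continuous and positive on $[0,1]$. Therefore $\rho_2$ is bounded below by a positive multiple of $g_\infty$ there, and $\cR(k)<\infty$.
\end{proof}

\begin{thebibliography}{99}

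\bibitem{AS} T. Assiotis and K. Suzuki, Collision and non-collision for diffusions on configuration space, arXiv:2607.22333 (2026).

\bibitem{BLPS} I. Benjamini, R. Lyons, Y. Peres and O. Schramm, Uniform spanning forests, Ann. Probab. 29 (2001), 1--65.

\bibitem{BQS} A. I. Bufetov, Y. Qiu and A. Shamov, Kernels of conditional determinantal measures and the Lyons--Peres completeness conjecture, J. Eur. Math. Soc. 23 (2021), 1477--1519.

\bibitem{CF} Z.-Q. Chen and M. Fukushima, \emph{Symmetric Markov Processes, Time Change, and Boundary Theory}, Princeton University Press, 2012.

\bibitem{FOT} M. Fukushima, Y. Oshima and M. Takeda, \emph{Dirichlet Forms and Symmetric Markov Processes}, 2nd ed., de Gruyter, 2011.

\bibitem{Gh} S. Ghosh, Determinantal processes and completeness of random exponentials: the critical case, Probab. Theory Related Fields 163 (2015), 643--665.

\bibitem{GP} S. Ghosh and Y. Peres, Rigidity and tolerance in point processes: Gaussian zeros and Ginibre eigenvalues, Duke Math. J. 166 (2017), 1789--1858.

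\bibitem{In} K. Inukai, Collision or non-collision problem for interacting Brownian particles, Proc. Japan Acad. Ser. A 82 (2006), 66--70.

\bibitem{Ly} R. Lyons, Determinantal probability measures, Publ. Math. IH\'ES 98 (2003), 167--212.

\bibitem{O96} H. Osada, Dirichlet form approach to infinite-dimensional Wiener processes with singular interactions, Comm. Math. Phys. 176 (1996), 117--131.

\bibitem{O04} H. Osada, Non-collision and collision properties of Dyson's model in infinite dimension and other stochastic dynamics whose equilibrium states are determinantal random point fields, Adv. Stud. Pure Math. 39 (2004), 325--343; arXiv:1502.06072.

\bibitem{RS} M. R\"ockner and B. Schmuland, A support property for infinite-dimensional interacting diffusion processes, C. R. Acad. Sci. Paris S\'er. I 326 (1998), 359--364.

\bibitem{ST} T. Shirai and Y. Takahashi, Random point fields associated with certain Fredholm determinants I: fermion, Poisson and boson point processes, J. Funct. Anal. 205 (2003), 414--463.

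\bibitem{Si} B. Simon, A canonical decomposition for quadratic forms with applications to monotone convergence theorems, J. Funct. Anal. 28 (1978), 377--385.

\bibitem{So} A. Soshnikov, Determinantal random point fields, Russian Math. Surveys 55 (2000), 923--975.

\bibitem{Sp} H. Spohn, Interacting Brownian particles: a study of Dyson's model, in \emph{Hydrodynamic Behavior and Interacting Particle Systems}, IMA Vol. Math. Appl. 9, Springer, 1987, 151--179.

\end{thebibliography}

\end{document}
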